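# A Large $C_9$ without $B_s$ Mixing in the Leptoquark Singlet-Triplet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data on $b\to c\tau\nu$, $b\to s\ell^+\ell^-$ and $B\to K\nu\bar\nu$ continue to deviate from the standard model (SM). One scalar singlet and one scalar triplet leptoquark (LQ) can contribute to all three, but their effect in $b\to s\ell^+\ell^-$ was recently found to be limited to $C_9\approx-0.2$. The reason is that $B_s$ mixing restricts the tau loop, while $\mu\to e$ transitions restrict tree-level couplings to light leptons. We show that both limits can be passed without adding a field. For tau couplings, we derive a sharp inequality between $b\to s\tau^+\tau^-$, $b\to s\nu\bar\nu$ and $B_s$ mixing, valid for arbitrary masses and phases. A heavier singlet with a relative phase cancels the mixing amplitude exactly and doubles the attainable tau loop. Its couplings to the top quark can also cancel $\mu\to e\gamma$ and $\mu\to e$ conversion. We give an explicit, tuned point with $C_9^{\mu\mu}\approx-0.7$, $C_{10}^{\mu\mu}\approx0.3$, $R(K)\approx0.94$ and no shift in $B_s$ mixing, which reproduces $R(D^{(*)})$ and the $B\to K\nu\bar\nu$ average.

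## 1 Introduction

Three sets of semi-leptonic $B$ decay data currently hint at new physics (NP). First, the averages
$$R(D)=0.358\pm0.024,\qquad R(D^*)=0.281\pm0.011$$
exceed the SM values $0.296\pm0.004$ and $0.254\pm0.005$ [2]. Second, the $B\to K^{(*)}\nu\bar\nu$ rates, normalized to the SM, are $R_K^{\nu\bar\nu}=2.93\pm0.90$ and $R_{K^*}^{\nu\bar\nu}<2.7$ at 90% C.L. [2,3]. Third, global fits to $b\to s\ell^+\ell^-$ prefer a NP shift $C_9\approx-1$ common to electrons and muons [4], although hadronic effects could mimic it [5]. The earlier deviations in $R(K^{(*)})$ and $a_\mu$ have disappeared [6,7].

The singlet-triplet model [8] was analyzed at one loop by Crivellin, Müller and Saturnino [1] and by Gherardi, Marzocca and Venturini [9]. Ref. [1] showed that its two fields could explain all anomalies known in 2019. The benchmark points combined a muon-specific tree-level effect with a universal term $C_9^U\approx-0.3$ from a tau loop [10]. They used LQ masses of 1.2 TeV and shifted $\Delta m_{B_s}$ by up to 20%. Both the large muon-specific effect and this mass are now excluded.

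Two obstacles stand in the way of an update.

- The couplings in the tau loop also generate $B_s$ mixing. With real couplings and equal masses, Crivellin, Iguro and Kitahara [11] obtain $C_9^U\approx-0.2$ and conclude that mixing puts the best-fit value out of reach. Lee [12] allows unequal masses but keeps the couplings real.
- A tree-level effect must now involve electrons as well as muons. Fedele, Nierste and Wüst [13] argue that $\mu\to e$ conversion then requires two triplets.

Here we overcome both obstacles with the original two fields. The ingredients have precedents. Imaginary couplings are known to reverse the sign of a LQ box [14], and Ref. [11] remarks that phases could weaken the mixing bounds. The correlations between $b\to s\ell^+\ell^-$ and $\mu\to e$ processes were studied in Ref. [15], and Ref. [9] used a right-handed coupling to cancel $\tau\to\mu\gamma$. To our knowledge, the exact solution and bounds of Sec. 4.2 and the resulting two-field explanation are new.

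Sec. 2 defines the model and Sec. 3 collects the matching formulas. Our results are derived in Sec. 4, and we conclude in Sec. 5.

## 2 Setup

We follow the conventions of Ref. [1]. The singlet $\Phi_1$ and the triplet $\Phi_3$ have hypercharge $-2/3$, with $Q_{em}=T_3+Y/2$, and masses $M_1$ and $M_3$. Their fermion couplings are
$$\mathcal L=\big(\lambda_{fi}\overline{Q^c_f}i\tau_2L_i+\hat\lambda_{fi}\overline{u^c_f}\ell_i\big)\Phi_1^\dagger+\kappa_{fi}\overline{Q_f^c}i\tau_2(\tau\cdot\Phi_3)^\dagger L_i+{\rm h.c.}\tag{2.1}$$
Couplings to the Higgs are set to zero. We work in the down basis, so that left-handed up-type quarks couple through $\lambda_{u_ji}=V^*_{jk}\lambda_{ki}$ and $\kappa_{u_ji}=V_{jk}^*\kappa_{ki}$.

The mass ratio will enter through
$$y=\frac{M_3^2}{M_1^2},\qquad u=\frac{y\log y}{y-1},\qquad w=5y-u^2,\qquad g=(1-u)^2+w .\tag{2.2}$$
Appendix A.1 shows that
$$g\ge w\ge4y\ge 4u^2,\qquad g\ge g_{\min}=0.9316 .\tag{2.3}$$
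Each amplitude is taken at its leading order. Numerical inputs are listed in Appendix A.3.

## 3 Processes and Observables

The matching conditions in this section are those of Ref. [1], rewritten for our purposes.

### 3.1 $dd\ell\ell$ and $dd\nu\nu$ Processes

The effective Hamiltonian is
$$\mathcal H=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{4\pi}[\bar s\gamma^\mu P_Lb]\Big[\bar\ell_f\gamma_\mu(C_9^{fi}+C_{10}^{fi}\gamma_5)\ell_i+C_L^{fi}\bar\nu_f\gamma_\mu(1-\gamma_5)\nu_i\Big].$$
From now on the coefficients denote NP contributions. We introduce two matrices of rank at most one in lepton flavor space,
$$\mathcal S_{fi}=N\frac{\lambda_{3i}\lambda_{2f}^*}{M_1^2},\qquad\mathcal T_{fi}=N\frac{\kappa_{3i}\kappa_{2f}^*}{M_3^2},\qquad N=\frac{\pi v^2}{\alpha V_{tb}V_{ts}^*}\simeq-300\ {\rm TeV}^2,\tag{3.1}$$
with $v=174$ GeV and traces $S$ and $T$. At tree level,
$$C_L=\mathcal S+\mathcal T,\qquad C_9=-C_{10}=2\mathcal T .\tag{3.2}$$
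The tau loop adds to $C_9^{ee}$ and $C_9^{\mu\mu}$ the term
$$C_9^U(q^2)=\frac{\alpha}{3\pi}C_9^{\tau\tau}\Big[\log\frac{m_\tau^2}{M_3^2}+\frac{14}9+h\Big(\frac{4m_\tau^2}{q^2}\Big)\Big],\tag{3.3}$$
$$h(x)=(x+2)\sqrt{x-1}\,\arctan\frac1{\sqrt{x-1}}-x-\frac53 .$$
For $M_3=1.6$ TeV, ${\rm Re}\,C_9^U/C_9^{\tau\tau}$ equals $-0.0102$ at $q^2=4\,{\rm GeV}^2$ and $-0.0113$ at $17\,{\rm GeV}^2$. The point of Ref. [11] has $C_9^{\tau\tau}\approx19$, so Eq. (3.3) reproduces its $C_9^U\approx-0.2$.

**Observables.** With $c_0=-C_L^{\rm SM}=6.35$, both neutrino modes scale as
$$R^{\nu\bar\nu}=\frac1{3c_0^2}\sum_{f,i}\big|C_L^{fi}-c_0\delta_{fi}\big|^2 .\tag{3.4}$$
For lepton flavor violation we use [16]
$${\rm Br}[B\to K^*\mu^\pm e^\mp]=69.4\times10^{-9}\big(|C_9^{\mu e}|^2+|C_9^{e\mu}|^2\big),\tag{3.5}$$
which is bounded by $10.1\times10^{-9}$ at 90% C.L. [17].

### 3.2 $du\ell\nu$ Processes

For $b\to c\tau\nu$, the vector, scalar and tensor coefficients relative to the SM amplitude are
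$$C_{VL}=\frac{v^2}{2V_{cb}}\Big[\frac{\lambda_{c3}^*\lambda_{33}}{M_1^2}-\frac{\kappa_{c3}^*\kappa_{33}}{M_3^2}\Big],\qquad C_{SL}=-4C_{TL}=-\frac{v^2}{2V_{cb}}\frac{\lambda_{33}\hat\lambda_{23}^*}{M_1^2}.\tag{3.6}$$
Running from 1 TeV to the $B$ scale replaces $(C_{SL},C_{TL})$ by $(1.752\,C_{SL}-0.287\,C_{TL},\ 0.842\,C_{TL}-0.004\,C_{SL})$.

**Observables.** For real $C_{SL}$ and $C_{TL}$, and with $A=1+C_{VL}$,
$$\begin{aligned}\frac{R(D)}{R(D)_{\rm SM}}&=|A|^2+(1.54\,C_{SL}+1.04\,C_{TL})\,{\rm Re}A+1.09\,C_{SL}^2+0.75\,C_{TL}^2,\\ \frac{R(D^*)}{R(D^*)_{\rm SM}}&=|A|^2-(0.13\,C_{SL}+5.0\,C_{TL})\,{\rm Re}A+0.05\,C_{SL}^2+16.27\,C_{TL}^2.\end{aligned}\tag{3.7}$$

### 3.3 $\Delta F=2$ Processes

The boxes generate $\mathcal H=C_1[\bar q_j\gamma^\mu P_Lq_k]^2$ with
$$C_1=\frac{M_1^2}{128\pi^2}\Big[({\rm Tr}\,a)^2+2u\,{\rm Tr}(ab)+5y\,({\rm Tr}\,b)^2\Big],\tag{3.8}$$
where $a_{fi}=\lambda_{ki}\lambda_{jf}^*/M_1^2$ and $b_{fi}=\kappa_{ki}\kappa_{jf}^*/M_3^2$. For $D$ mixing one inserts the up-type couplings.

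**Observables.** For $B_s$ mixing, $C_1^{\rm SM}=2.35\,(V_{tb}V_{ts}^*G_Fm_W)^2/4\pi^2$. The CKM factors cancel in $\delta=C_1/C_1^{\rm SM}$:
$$\delta=\frac{M_1^2}{K}\Big[S^2+2u\,{\rm Tr}(\mathcal{ST})+5yT^2\Big],\qquad K=2.35\,\frac{4\pi^2m_W^2}{\alpha^2}=9.82\times10^3\ {\rm TeV}^2.\tag{3.9}$$
We use $|\delta|\le0.1$ as a reference, which is stricter than the limits in Refs. [1,9].

### 3.4 $\mu\to e$ Processes

Define $X_q=\kappa_{q1}^*\kappa_{q2}/M_3^2$, $Y_q=\lambda_{q1}^*\lambda_{q2}/M_1^2$ and $L_{qn}=\log(m_q^2/M_n^2)$. The off-shell photon, $Z$ and dipole amplitudes are
$$\begin{aligned}p&=\frac{\alpha}{6\pi}\Big\{\sum_{q=u,c,t}\big[X_q(L_{q3}+\tfrac54)+Y_q(L_{q1}+\tfrac54)\big]-\sum_{q=d,s,b}X_q(L_{q3}+2)\Big\},\\ z&=-\frac{3m_t^2}{64\pi^2v^2}\big[X_t(1+L_{t3})+Y_t(1+L_{t1})\big],\\ D&=\frac18\sum_{q=u,c,t}(3X_q-Y_q)+\frac{m_t}{m_\mu}\frac{\hat\lambda_{32}\lambda_{t1}^*}{4M_1^2}(7+4L_{t1}).\end{aligned}\tag{3.10}$$
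Here $\hat\lambda_{32}$ is the only right-handed coupling to light leptons that we keep. Including tree-level exchange, the current $\bar e\gamma^\mu P_L\mu$ couples to the proton and neutron vector currents with
$$c_p=\tfrac12(X_u+Y_u+X_d)+p-(1-4s_w^2)z,\qquad c_n=\tfrac14(X_u+Y_u)+X_d+z .\tag{3.11}$$

**Observables.** The dipole gives ${\rm Br}[\mu\to e\gamma]=3\alpha|D|^2/(4\pi G_F^2)$. Once this is below its limit, the dipole is negligible in the other two processes, and
$$\begin{aligned}{\rm Br}[\mu\to e\ {\rm conv.}]&=\frac{4m_\mu^5}{\Gamma_{\rm capt}}\big|c_pV^{p}+c_nV^{n}\big|^2,\\ {\rm Br}[\mu\to3e]&=v^4\big(2|p+(4s_w^2-2)z|^2+|p+4s_w^2z|^2\big).\end{aligned}\tag{3.12}$$
The nuclear overlap integrals $V^{p,n}$ are taken from Ref. [18] and the experimental limits from Ref. [19].

## 4 Phenomenology

We proceed in three steps: tau couplings only, then couplings to light leptons, and finally a combined explanation.

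### 4.1 LHC bounds

Pair production excludes a scalar LQ decaying to $b\tau$ below 1.46 TeV [20]. We therefore take $M_3=1.6$ TeV in numerical examples.

Drell-Yan tails mainly constrain couplings divided by masses. At the point of Sec. 4.4,
$$\Big(\frac{\kappa_{33}}{M_3},\frac{|\kappa_{23}|}{M_3},\frac{\lambda_{33}}{M_1},\frac{|\lambda_{23}|}{M_1},\frac{|\hat\lambda_{23}|}{M_1}\Big)=(0.56,\,0.11,\,0.50,\,0.09,\,0.26)\ {\rm TeV}^{-1}.$$
These values are well below the limits quoted in Ref. [9]. They are also close to $(0.5,\,0.1,\,0.5,\,0.1,\,0.25)\ {\rm TeV}^{-1}$, for which Ref. [11] found the Drell-Yan constraints to be weak. We have not recast the searches ourselves.

### 4.2 $b\to s\tau^+\tau^-$, $b\to s\nu\bar\nu$ and $B_s$ mixing

Suppose that the LQs couple only to third-generation leptons. Then $C_9^{\tau\tau}=2T$, and $E\equiv C_L^{\tau\tau}=S+T$. Eq. (3.9) becomes
$$d\equiv\frac{K\delta}{M_1^2}=(S+uT)^2+wT^2=E^2-2(1-u)ET+gT^2 .\tag{4.1}$$

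**Couplings with a common phase.** If $S/T$ is real, the two squares in Eq. (4.1) have the same phase. Since $w\ge4y$,
$$|C_9^{\tau\tau}|\le\frac{\sqrt{K|\delta|}}{M_3}=19.6\,\Big(\frac{1.6\ {\rm TeV}}{M_3}\Big)\sqrt{\frac{|\delta|}{0.1}} .\tag{4.2}$$
Equality requires $M_1=M_3$ and $S=-T$, the case for which Ref. [1] derived this scaling. Thus neither unequal masses nor an overall phase can help without a relative phase.

**Exact cancellation.** For general complex couplings, $\delta$ vanishes if and only if
$$S=\big(-u\pm i\sqrt w\big)\,T,\qquad\text{which implies}\qquad|E|=\sqrt g\,|T| .\tag{4.3}$$
The cost of the cancellation is therefore an effect in $b\to s\nu\bar\nu$, whose size is set by $g$. For equal masses $g=4$, and little is gained. For $M_1\gtrsim3M_3$ one has $g\approx1$. The reason is that a heavy singlet contributes more to the box, relative to its tree-level exchange, by the factor $M_1^2/M_3^2$.

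**The general bound.** Set $m=|E|$, $n=\sqrt g\,|T|$, $\psi=\arg(E/T)$ and $\cos\theta=(1-u)/\sqrt g$, so that $\sin^2\theta=w/g$. Removing the phase of $ET$ from Eq. (4.1) gives
$$|d|=\big|m^2e^{i\psi}+n^2e^{-i\psi}-2mn\cos\theta\big| .$$
Squaring and using $(m^2+n^2)^2=(m^2-n^2)^2+4m^2n^2$, we find the identity
$$|d|^2=(n^2-m^2)^2\sin^2\theta+\big[2mn\cos\psi-(m^2+n^2)\cos\theta\big]^2 .$$
Dropping the last square yields
$$\boxed{\ |T|^2\le\frac{|E|^2}{g}+\frac{K|\delta|}{M_1^2\sqrt{gw}}\ }\tag{4.4}$$
for all masses and all complex couplings. The inequality is sharp for every mass ratio, since the solutions (4.3) saturate it.

Eq. (3.4) gives $|E-c_0|=c_0\sqrt{3R^{\nu\bar\nu}-2}$. With Eq. (2.3) we obtain
$$|C_9^{\tau\tau}|^2\le\frac{4c_0^2}{g}\Big(1+\sqrt{3R^{\nu\bar\nu}-2}\Big)^2+\frac{K|\delta|}{M_3^2}.\tag{4.5}$$
The second term is the square of the bound (4.2). The first term is independent of the overall mass scale.

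For $\delta=0$, Eq. (4.5) is attained by choosing the phase of $T$ in Eq. (4.3) such that $E>c_0$. For $R^{\nu\bar\nu}\le2.7$ the exact maximum is then $|C_9^{\tau\tau}|=45.7$, reached at $M_1/M_3=5.15$. For $|\delta|\le0.1$ and $M_3\ge1.6$ TeV, Eq. (4.5) gives $|C_9^{\tau\tau}|<50$. Appendix A.2 extends the bound to arbitrary lepton flavor structure.

**A sum rule.** The $b\to s\ell^+\ell^-$ data call for real $T>0$. For real $\delta$ with $d\le wT^2$, Eq. (4.1) gives $E=(1-u)T\pm i\sqrt{wT^2-d}$. Inserting this into Eq. (3.4),
$$R^{\nu\bar\nu}=1+\frac{gT^2-2(1-u)c_0T-K\delta/M_1^2}{3c_0^2}.\tag{4.6}$$
Table 1 lists the resulting values of $C_9^{\tau\tau}$. They exceed the limit (4.2) by more than a factor of two and come within about 10% of the upper bound. The large values require the kind of enhancement that is observed in $B\to K\nu\bar\nu$.

| $M_1/M_3$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
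| $u$ | 1 | 0.462 | 0.275 | 0.185 | 0.134 |
| $g$ | 4 | 1.326 | 1.006 | 0.943 | 0.932 |
| $C_9^{\tau\tau}$ for $\delta=0$, any $M_3$ | 14.3 | 30.6 | 39.2 | 42.5 | 43.8 |
| $C_9^{\tau\tau}$ for $\delta=0.1$, $M_3=1.6$ TeV | 24.3 | 35.8 | 41.9 | 44.1 | 44.8 |

*Table 1: Largest real $C_9^{\tau\tau}$ compatible with $R^{\nu\bar\nu}\le2.7$, from Eq. (4.6).*

At fixed $S$, the singlet couplings grow with $M_1$. We choose $M_1=3M_3$ below in order to keep them perturbative.

### 4.3 $b\to s\ell^+\ell^-$ and $\mu\to e$ transitions

Now let the triplet couple to electrons and muons as well. Since $\mathcal T$ has rank one, the tree-level coefficients obey $C_9^{ee}C_9^{\mu\mu}=C_9^{e\mu}C_9^{\mu e}$. Eq. (3.5) then requires
$$\sqrt{|C_9^{ee}C_9^{\mu\mu}|}\lesssim0.27 ,\tag{4.7}$$
up to form factor uncertainties.

Near this value the triplet alone violates the limits on $\mu\to e\gamma$ and $\mu\to e$ conversion, in line with Ref. [13]. However, the singlet enters Eq. (3.10) without contributing to $b\to s\ell^+\ell^-$ at tree level. Let it couple to light leptons only through $\lambda_{31}$, $\lambda_{32}$ and $\hat\lambda_{32}$, and define $Y=\lambda_{31}^*\lambda_{32}/M_1^2$.

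The conversion amplitude is linear in $Y$. For $M_1=4.8$ TeV its slope is $0.0232\,V^n-0.0041\,V^p$, which is non-zero for all nuclei of interest. For any triplet couplings, one value of $Y$ therefore cancels conversion in a chosen nucleus. The dipole $D$ is linear in $\hat\lambda_{32}$, with non-zero slope if $\lambda_{t1}\ne0$, and $\hat\lambda_{32}$ does not enter $c_p$ or $c_n$. Hence both amplitudes can be set to zero together.

For the triplet couplings in Eq. (4.9) below, we find in units of ${\rm TeV}^{-2}$
$$\begin{aligned}c_p&=5.42\times10^{-6}-4.06\times10^{-3}\,Y,\qquad c_n=2.02\times10^{-5}+2.32\times10^{-2}\,Y,\\ D&=5.42\times10^{-4}-Y/8-332\,\hat\lambda_{32}\lambda_{31}^* .\end{aligned}\tag{4.8}$$
Conversion in gold vanishes at $Y=-1.16\times10^{-3}\ {\rm TeV}^{-2}$. The experimental limits leave windows of $\pm10\%$ in $Y$ and $\pm16\%$ in $\hat\lambda_{32}$. Conversion in other nuclei and $\mu\to3e$ do not cancel, but they stay below the present limits.

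### 4.4 $b\to c\tau\nu$, $b\to s\ell^+\ell^-$ and $b\to s\nu\bar\nu$

We now combine the two mechanisms. Take $M_3=1.6$ TeV, $M_1=4.8$ TeV and
$$\kappa=\begin{pmatrix}0&0&-0.0087i\\0.016&0.020&-0.18\\0.052&0.065&0.90\end{pmatrix},\qquad\lambda=\begin{pmatrix}0&0&0.029-0.012i\\0&0&0.166+0.415i\\-0.150&0.175&2.4\end{pmatrix},\tag{4.9}$$
with $\hat\lambda_{23}=-1.25$, $\hat\lambda_{32}=-1.4\times10^{-5}$ and all other $\hat\lambda_{fi}=0$. Rows label quarks and columns label leptons.

The coupling $\lambda_{23}$ places the point on a zero of Eq. (3.9), and $\hat\lambda_{23}$ is fixed by $R(D^{(*)})$. The small entries $\lambda_{13}$ and $\kappa_{13}$ remove the CP-violating part of $D$ mixing, while their tau-neutrino contributions to $K\to\pi\nu\bar\nu$ cancel each other. Table 2 shows the results, and Appendix A.3 gives the intermediate values.

| Observable | Prediction | Data or limit |
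|---|---|---|
| $C_9^{\mu\mu}$ at $q^2=4$ (17) GeV$^2$ | $-0.69$ ($-0.73$) | see text |
| $C_{10}^{\mu\mu}$ | $0.30$ | see text |
| $C_9^{ee}$ at 4 GeV$^2$, $C_{10}^{ee}$ | $-0.58$, $0.20$ | |
| $R(K)$, $R(K^*)$ | $\approx0.94$ | $0.95(5)$, $1.03(8)$ [6] |
| $R(D)$, $R(D^*)$ | $0.356$, $0.279$ | $0.358(24)$, $0.281(11)$ |
| $R^{\nu\bar\nu}$ | $2.64$ | $2.93(90)$ for $K$; $<2.7$ for $K^*$ |
| $\lvert\delta\rvert$ | $0.001$ | $<0.1$ |
| $\lvert C_1^{B_d}\rvert$ | $2.3\times10^{-7}$ | $<9.1\times10^{-7}$ |
| $\lvert{\rm Re}\rvert$, $\lvert{\rm Im}\rvert$ of $C_1^D$ | $2.0\times10^{-7}$, $2\times10^{-9}$ | $<3.6\times10^{-7}$, $<2.2\times10^{-8}$ |
| $\lvert{\rm Re}\rvert$, $\lvert{\rm Im}\rvert$ of $C_1^K$ | $7\times10^{-9}$, $1\times10^{-10}$ | $<8\times10^{-7}$, $<3\times10^{-9}$ |
| $B\to K^*\mu^\pm e^\mp$ | $8.2\times10^{-9}$ | $<10.1\times10^{-9}$ |
| $\mu\to e\gamma$ | $<10^{-14}$ | $<1.5\times10^{-13}$ |
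| $\mu\to e$ in Au | $3\times10^{-14}$ | $<7\times10^{-13}$ |
| $\mu\to e$ in Ti | $3\times10^{-13}$ | $<4.3\times10^{-12}$ |
| $\mu\to3e$ | $4\times10^{-13}$ | $<1.0\times10^{-12}$ |

*Table 2: Predictions of the point (4.9). The mixing coefficients are in TeV$^{-2}$, with limits from Ref. [9]. $R(K^{(*)})$ is estimated from the ratio of $|C_9|^2+|C_{10}|^2$, including the SM values $4.07$ and $-4.31$.*

The point has $C_9^{\tau\tau}=38$. With a common phase, Eq. (4.2) would require $|\delta|\gtrsim0.37$ for this value. At low $q^2$, loops contribute $-0.38$ to $C_9^{\mu\mu}$ and tree-level exchange contributes $-0.30$.

The result agrees with the LHCb amplitude analysis of $B\to K^*\mu^+\mu^-$, which corresponds to $C_9=-0.71\pm0.33$ and $C_{10}=0.15\pm0.24$ [21]. It lies between the two universal one-parameter solutions of the global fits, $C_9\approx-1$ and $C_9=-C_{10}\approx-0.4$ [4,13]. We have not performed a global fit.

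Further constraints follow from the formulas of Ref. [1]:

- ${\rm Br}[B_s\to\mu^+\mu^-]$ is 0.86 times its SM value, and ${\rm Br}[B_c\to\tau\nu]\approx1\%$.
- $K^+\to\pi^+\nu\bar\nu$ stays within 10% of the SM, and $|C_7|\lesssim0.02$.
- The left-handed $Z\tau\tau$ coupling is reduced in magnitude by $6\times10^{-4}$, which is $1.3\sigma$ from the LEP value. The $W\tau\nu$ coupling changes by less than $10^{-4}$.
- $\tau\to\ell\gamma$, $\tau\to3\ell$ and $\tau\to\ell\phi$ have branching ratios below $10^{-9}$, and ${\rm Br}[B\to K\tau\mu]\approx5\times10^{-7}$.
- The effect in $a_\mu$ is negligible.
- The phase of $\lambda_{23}$ induces a charm electric dipole moment of about $7\times10^{-23}\,e\,$cm, below the bound of $1.5\times10^{-21}\,e\,$cm [22].

The point is tuned. Besides the windows in Sec. 4.3, $|\delta|\le0.1$ fixes $\lambda_{23}$ to about 12%, and $|\delta|\le0.02$ would fix it to 2%. We have not computed the higher-order corrections from QCD, electroweak running and the coupling $\lambda_{33}$, which we expect to be of order 10%. They would displace the zeros. However, each zero is simple and is controlled by its own coupling, so a small shift of the parameters restores it. Finally, $\lambda_{33}=2.4$ reaches a Landau pole at roughly 100 TeV.

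## 5 Conclusions

We have shown that $B_s$ mixing by itself does not limit the tau loop in the singlet-triplet model. The known limit applies when the singlet and triplet amplitudes share a phase. For general masses and phases it is replaced by the sharp inequality (4.4), and $B\to K^{(*)}\nu\bar\nu$ becomes the decisive constraint. This doubles the attainable $C_9^{\tau\tau}$, even with no effect in $B_s$ mixing.

The same singlet also allows a single triplet to couple to both electrons and muons. Together, the two mechanisms give $C_9^{\mu\mu}\approx-0.7$, compared with $-0.2$ in Ref. [11], while reproducing $R(D^{(*)})$ and the $B\to K\nu\bar\nu$ average. This requires several cancellations and comes with $C_{10}^{\mu\mu}\approx0.3$. A pure shift $C_9=-1$ is not reached.

The scenario can be tested soon. It needs $B\to K^*\nu\bar\nu$ and $B\to K^*\mu e$ close to their present limits. The point (4.9) predicts $\mu\to3e$ and conversion in aluminum at a few times $10^{-13}$, well within the design reach of Mu3e, Mu2e and COMET. It also gives ${\rm Br}[B_s\to\tau^+\tau^-]\approx7\times10^{-5}$.

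## Appendix

### A.1 Loop functions

The function $u$ has the representation
$$u(y)=\int_0^\infty\frac{y\,dt}{(t+1)(t+y)} .$$
The Cauchy-Schwarz inequality gives
$$u^2\le y^2\int_0^\infty\frac{dt}{(t+1)^2}\int_0^\infty\frac{dt}{(t+y)^2}=y,$$
with equality only at $y=1$. Hence $g\ge w\ge4y\ge4u^2$.

The integrand is concave in $y$, so $g=1+5y-2u$ is convex. Its minimum lies where $u'=(y-1-\log y)/(1-y)^2=5/2$. This gives $y=0.0377$, $u=0.1284$ and $g_{\min}=0.9316$.

### A.2 General lepton flavor structure

For arbitrary $3\times3$ couplings, $C_L=\mathcal S+\mathcal T$ has rank at most two. Call its eigenvalues $e_1$, $e_2$ and $0$, and let $E=e_1+e_2=S+T$. Since ${\rm Tr}\,\mathcal S^2=S^2$ and ${\rm Tr}\,\mathcal T^2=T^2$, evaluating ${\rm Tr}\,C_L^2$ gives ${\rm Tr}(\mathcal{ST})=ST-e_1e_2$. Therefore
$$E^2-2(1-u)ET+gT^2=d+2u\,e_1e_2 .$$
The derivation of Eq. (4.4) applies unchanged, with $d$ replaced by this right-hand side.

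Schur's inequality bounds the sum of the squared moduli of the eigenvalues of a matrix by its squared Frobenius norm. Applied to Eq. (3.4), it gives
$$|e_1-c_0|^2+|e_2-c_0|^2\le(3R^{\nu\bar\nu}-1)c_0^2 .$$
Thus $|E|\le2\sigma$ and $|e_1e_2|\le\sigma^2$, where $\sigma=c_0\big(1+\sqrt{(3R^{\nu\bar\nu}-1)/2}\big)$. Using $2u\le\sqrt w$, we obtain
$$|T|^2\le\sigma^2\Big(\frac4g+\frac1{\sqrt g}\Big)+\frac{K|\delta|}{4M_3^2}.$$
For $R^{\nu\bar\nu}\le2.7$, $|\delta|\le0.1$ and $M_3\ge1.6$ TeV, this gives $|{\rm Tr}\,C_9|<87$ at tree level for any couplings. We do not claim that this bound is sharp.

### A.3 Inputs and intermediate values

We use $\alpha=1/128$ ($1/137$ for real photons), $s_w^2=0.231$ and $m_W=80.37$ GeV. The quark masses are $(m_t,m_b,m_c)=(160,\,4.2,\,1.3)$ GeV, with an effective mass of 0.4 GeV for light quarks in Eq. (3.10).

The CKM elements are $V_{ud}=0.974$, $V_{us}=-V_{cd}=0.225$, $V_{cs}=0.9735$, $V_{cb}=0.0414$, $V_{ts}=-0.0406$, $V_{tb}=0.999$ and $V_{ub}=0.0036\,e^{-i67^\circ}$.

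For Au, Ti and Al, the overlap integrals $(V^p,V^n)$ are $(0.0974,0.146)$, $(0.0396,0.0468)$ and $(0.0161,0.0173)$. The corresponding factors $4m_\mu^5/\Gamma_{\rm capt}$ are $6.12$, $30.9$ and $113\ {\rm TeV}^4$.

**$b\to s$ transitions.** At the point (4.9),
$$\mathcal T=\begin{pmatrix}-0.098&-0.122&-1.69\\-0.122&-0.152&-2.11\\1.10&1.37&18.98\end{pmatrix}.$$
The only non-zero row of $\mathcal S$ is the third, $S\,(-0.0625,\,0.0729,\,1)$, with $S=-5.19+12.97i$. It follows that $T=18.73$ and ${\rm Tr}(\mathcal{ST})=18.94\,S$. The bracket in Eq. (3.9) equals $(S+5.20)^2+167.9\approx0$, and the sum in Eq. (3.4) equals $319.4$.

**Up-type couplings.** These are
$$\begin{aligned}\lambda_{u3}&=0.0690+0.0896i,&\lambda_{c3}&=0.2544+0.4067i,\\\kappa_{u3}&=-0.0392-0.0055i,&\kappa_{c3}&=-0.1380+0.0020i.\end{aligned}$$
They give $C_{VL}=0.0275-0.0153i$. At the scale $M_1$, $C_{SL}=0.0477$. Leading-order QCD running to 1 TeV multiplies $C_{SL}$ by 1.086 and $C_{TL}$ by 0.973. At the $B$ scale, $C_{SL}=0.094$ and $C_{TL}=-0.0100$.

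**$\mu\to e$ transitions.** In units of $10^{-3}\ {\rm TeV}^{-2}$,
$$(X_u,X_c,X_t,X_s,X_b,Y)=(0.0066,\ 0.153,\ 1.285,\ 0.125,\ 1.320,\ -1.139).$$
These give $p=6.1\times10^{-6}\ {\rm TeV}^{-2}$ and $z=-7.9\times10^{-6}\ {\rm TeV}^{-2}$.
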